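# A short proof of disorder irrelevance for pinning with correlated Gaussian disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the pinning model in a Gaussian environment with finite-range correlations, Poisat computed the annealed critical curve. He also proved that the quenched and annealed critical points and exponents coincide at weak disorder when $\sum_n \mathbf P(n\in\tau)^2<\infty$ and the loop exponent is positive. We give a short, elementary proof of these results, including the marginal case. The proof uses no Markov renewal process, no renewal theorem and no Fourier analysis. It applies unchanged to infinite-range correlations with $\sum_n n|\rho_n|<\infty$.

## 1. Introduction

### The model

Let $T_1,T_2,\dots$ be i.i.d. positive integers with
$$K(n):=\mathbf P(T_1=n)=L(n)\,n^{-1-\alpha}>0,\qquad \sum_{n\ge1}K(n)=1,$$
where $\alpha\ge0$ and $L$ is slowly varying. Put $\tau_k=T_1+\dots+T_k$ and $\tau=\{\tau_1,\tau_2,\dots\}$.

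Let $\omega$ be an independent stationary centred Gaussian sequence, with law $\mathbb P$ and covariance $\rho_n=\rho_{-n}$, where $\rho_0=1$. Throughout we assume
$$D:=\sum_{n\ge1}n|\rho_n|<\infty .$$
We say that $\omega$ has *range $q$* if $\rho_n=0$ for $n>q$. This covers the moving averages of order $q$ studied in [10].

For $\beta\ge0$ and $h\in\mathbb R$, define
$$Z_N(h)=\mathbf E\Big[\exp\Big(\sum_{n\in\tau,\ n\le N}(\beta\omega_n+h)\Big)\mathbf 1_{\{N\in\tau\}}\Big],$$
$$F(\beta,h)=\lim_N\frac1N\mathbb E\log Z_N(h),\qquad F^a(\beta,h)=\lim_N\frac1N\log\mathbb E Z_N(h).$$
We check in Section 2 that these limits exist. It is standard, and not used below, that $F$ is also the almost sure limit of $N^{-1}\log Z_N$ [7, Theorem 4.6]. The quenched and annealed critical points are
$$h_c(\beta)=\sup\{h:F(\beta,h)=0\},\qquad h_c^a(\beta)=\sup\{h:F^a(\beta,h)=0\}.$$

When $\omega$ has range $q$, Poisat's transfer matrix on $\{1,\dots,q,\star\}^q$ is
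$$Q_\beta(\bar s,\bar t)=e^{\beta^2G(\bar t)}K(t_q)\,\mathbf 1_{\{s_2=t_1,\dots,s_q=t_{q-1}\}},\qquad G(\bar t)=\sum_{j=1}^q\rho_{t_1+\dots+t_j}.$$
Here $K(\star)=\sum_{n>q}K(n)$, and a term of $G$ whose index involves $\star$ is zero.

### The results

Write $V_k=\sum_{1\le i<j\le k}\rho_{\tau_j-\tau_i}$ and $\sigma=\sum_{n\ge1}\rho_n\mathbf P(n\in\tau)$.

**Theorem 1 (annealed critical curve).** *Let $\alpha\ge0$.*

*(a) For every $\beta\ge 0$, the limit $\lambda(\beta)=\lim_k(\mathbf E\,e^{\beta^2V_k})^{1/k}$ exists, and*
$$h_c^a(\beta)=-\frac{\beta^2}2-\log\lambda(\beta).$$

*(b) If $\omega$ has range $q$, then $\lambda(\beta)$ is the Perron–Frobenius eigenvalue of $Q_\beta$.*

*(c) As $\beta\to0$, $h_c^a(\beta)=-(1+2\sigma)\beta^2/2+o(\beta^2)$. If $\omega$ has range $q$, then $1+2\sigma>0$.*

**Theorem 2 (disorder irrelevance).** *Suppose that $0<\alpha<1/2$, or that $\alpha=1/2$ and $\sum_n 1/(nL(n)^2)<\infty$. Then there is $\beta_0>0$, depending only on $K$ and $D$, such that for all $\beta\le\beta_0$,*
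$$h_c(\beta)=h_c^a(\beta)\qquad\text{and}\qquad\lim_{\Delta\downarrow0}\frac{\log F(\beta,h_c^a(\beta)+\Delta)}{\log\Delta}=\frac1\alpha .$$

### Previous work

For i.i.d. disorder, Theorem 2 is due to Alexander [1], with other proofs by Toninelli [13] and Lacoin [9].

For finite range, Theorems 1 and 2 are the main results of Poisat [10, Theorem 4.1, Proposition 4.2, Theorem 5.1]. His is the only proof of Theorem 2 in that setting that I know. It proceeds as follows.

1. It constructs a $\beta$-dependent Markov renewal process from a Perron–Frobenius eigenvector.
2. It estimates the Green function of this process by Doney's local renewal theorem [6].
3. It treats the intersection of two copies as a second Markov renewal process.
4. It proves continuity at $\beta=0$ of an associated eigenvalue by matrix-valued Fourier analysis.
5. It concludes with a proposition from [9].

For $D<\infty$, the annealed critical exponent was found by Berger [2] and Poisat [11]. The latter also describes $h_c^a$ through a Ruelle–Perron–Frobenius operator and proves the expansion in Theorem 1(c). Thus only the proof of Theorem 1 is new here.

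Irrelevance for $D<\infty$ is recorded as open in [2, §3.2]. It is known for a hierarchical analogue [3] and for a different, renewal-type environment [5]. Recent work on correlated Gaussian disorder concerns the localized phase [8] and scaling limits [12].

### What is new

We work directly with the critical annealed weights, without turning them into a process. The main new step is Lemma 4, a pointwise bound on the critical annealed partition function, proved by marking one gap of the trajectory. This bound is uniform in $\beta\le1$, so no continuity argument is needed, and the second moment is bounded by a geometric series.

The proof of Theorem 2 never uses finite range. To my knowledge, its infinite-range case is new.

Several ideas are borrowed. Inequality (1) and the binomial expansion in Lemma 3 appear in [2]. The number $\log\lambda$ is the pressure used in [11]. The passage from a second moment bound to the free energy in Section 6 adapts [9]. All these steps are proved in full below.

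Apart from elementary inequalities, we use only Fekete's lemma, the spectral radius formula, the Paley–Zygmund inequality and Potter's bound for slowly varying functions.

## 2. The critical annealed weights

We encode a finite trajectory by the *word* $w=(t_1,\dots,t_k)$ of its gaps, whose letters are positive integers. Let $W_k$ be the set of words with $k$ letters, so that $W_0$ contains only the empty word. Concatenation is written $ww'$.

The word $w$ has $|w|=k$ letters, *length* $\ell(w)=t_1+\dots+t_k$, and contact set $\tau(w)=\{t_1,\,t_1+t_2,\,\dots,\,\ell(w)\}$. Put
$$K(w)=\prod_iK(t_i),\qquad \omega(w)=\sum_{s\in\tau(w)}\omega_s,\qquad V(w)=\sum_{\substack{s,s'\in\tau(w)\\ s<s'}}\rho_{s'-s}.$$
Then
$$Z_N(h)=\sum_{\ell(w)=N}K(w)e^{\beta\omega(w)+h|w|},\qquad \operatorname{Var}\omega(w)=|w|+2V(w).$$

Exactly $n$ pairs of integers $s\le\ell(w)<s'$ satisfy $s'-s=n$. Therefore
$$|V(ww')-V(w)-V(w')|\le D. \tag{1}$$
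It follows that $a_k=\log\mathbf E\,e^{\beta^2V_k}$ satisfies $|a_{k+l}-a_k-a_l|\le\beta^2D$. Apply Fekete's lemma to the subadditive sequence $a_k+\beta^2D$ and to the superadditive sequence $a_k-\beta^2D$. This shows that $\lambda=\lambda(\beta)\in(0,\infty)$ exists and that
$$|a_k-k\log\lambda|\le\beta^2D\qquad\text{for all }k. \tag{2}$$

Define
$$h_*=-\frac{\beta^2}2-\log\lambda,\qquad \kappa=e^{\beta^2D},$$
and give each word the mass
$$\mu(w)=\mathbb E\big[K(w)e^{\beta\omega(w)+h_*|w|}\big]=\lambda^{-|w|}K(w)e^{\beta^2V(w)}.$$
Inequalities (1) and (2) become the two facts on which the proof rests:
$$\kappa^{-1}\le\frac{\mu(ww')}{\mu(w)\mu(w')}\le\kappa\qquad\text{for all words }w,w', \tag{A}$$
$$\kappa^{-1}\le\mu(W_k)\le\kappa\qquad\text{for all }k\ge0. \tag{B}$$
A single letter $t$ has mass $K(t)/\lambda$, and $1/\lambda=\mu(W_1)\in[\kappa^{-1},\kappa]$. Hence
$$\kappa^{-3}\le\frac{\mu(w\,t\,w')}{\mu(w)K(t)\mu(w')}\le\kappa^3. \tag{C}$$

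**The free energies.** Forcing a contact at an intermediate site shows that $\mathbb E\log Z_N$ is superadditive, by stationarity. It also shows that $\log(\mathbb EZ_N/\kappa)$ is superadditive, by (A). So both free energies exist, and
$$F(\beta,h)=\sup_N\frac1N\mathbb E\log Z_N(h). \tag{3}$$
Both are nondecreasing in $h$. The one-letter word gives $F\ge0$, and Jensen's inequality gives $F\le F^a$. Finally $F^a<\infty$, because (B) gives $\mathbb EZ_N(h)\le\kappa Ne^{|h-h_*|N}$.

**Prescribed contacts.** Let
$$u(n)=\mu\{w:\ell(w)=n\}.$$
Thus $u(0)=1$, and $u(n)=\mathbb EZ_n(h_*)$ for $n\ge1$. For a set $S=\{s_1<\dots<s_m\}$ of positive integers, put $u_S=\prod_{i=1}^mu(s_i-s_{i-1})$, where $s_0=0$. Cutting a word at the points of $S$ and using (A) gives, for $m\ge1$,
$$\kappa^{1-m}u_S\le\mu\{w:\ \ell(w)=s_m,\ S\subset\tau(w)\}\le\kappa^{m-1}u_S. \tag{4}$$

## 3. Proof of Theorem 1

Let $\hat u(f)=\sum_{n\ge1}u(n)e^{-fn}$. Since $\ell(w)\ge|w|$, fact (B) gives
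$$\hat u(f)\le\kappa\sum_{k\ge1}e^{-fk}<\infty\quad(f>0),\qquad\qquad\lim_{f\downarrow0}\hat u(f)=\sum_{k\ge1}\mu(W_k)=\infty. \tag{5}$$

**Lemma 3.** *Let $\Delta,f>0$ and $x=e^\Delta-1$. If $x\hat u(f)<1/\kappa$, then $F^a(\beta,h_*+\Delta)\le f$. If $x\hat u(f)\ge\kappa$, then $F^a(\beta,h_*+\Delta)\ge f$.*

*Proof.* For a word $w$ of length $N$, the binomial formula gives
$$e^{\Delta|w|}=e^\Delta\sum_{S:\ N\in S\subset\tau(w)}x^{|S|-1}.$$
Multiply by $e^{-fN}\mu(w)$ and sum over $w$ and $N$. By (4), the series $\sum_{N\ge1}e^{-fN}\,\mathbb EZ_N(h_*+\Delta)$ lies between
$$e^\Delta\sum_{m\ge1}(x/\kappa)^{m-1}\hat u(f)^m\qquad\text{and}\qquad e^\Delta\sum_{m\ge1}(\kappa x)^{m-1}\hat u(f)^m .$$
It therefore converges in the first case and diverges in the second. ∎

**Part (a).** By (5), the series $\sum_Ne^{-fN}\mathbb EZ_N(h_*)$ converges for every $f>0$, so $F^a(\beta,h_*)=0$. If $\Delta>0$, then (5) gives $x\hat u(f)\ge\kappa$ for some $f>0$, so $F^a(\beta,h_*+\Delta)>0$. Hence $h_c^a(\beta)=h_*$.

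**Part (b).** Put $\bar V_k=\sum_{i=1}^k\sum_{j>i}\rho_{\tau_j-\tau_i}$. The count used for (1) gives $|\bar V_k-V_k|\le D$.

Let $X_i$ be the tuple $(T_i,\dots,T_{i+q-1})$ with each entry larger than $q$ replaced by $\star$. This is a Markov chain with transition matrix $Q_0$ and a strictly positive initial law $\pi$. Since $\omega$ has range $q$, we have $\bar V_k=\sum_{i=1}^kG(X_{i+1})$. Thus
$$\mathbf E\,e^{\beta^2\bar V_k}=\pi Q_\beta^k\mathbf 1 .$$
The right side is the norm of $Q_\beta^k$ for $\|M\|=\sum_{\bar s,\bar t}\pi(\bar s)|M(\bar s,\bar t)|$. Taking $k$-th roots shows that $\lambda$ is the spectral radius of $Q_\beta$, which is its Perron–Frobenius eigenvalue.

**Part (c).** We have $\mathbf E\bar V_k=k\sigma$, so $|\mathbf EV_k-k\sigma|\le D$. For fixed $k$, the variable $V_k$ is bounded, so $a_k/\beta^2\to\mathbf EV_k$ as $\beta\to0$. Dividing (2) by $k\beta^2$ gives
$$\limsup_{\beta\to0}\big|\beta^{-2}\log\lambda(\beta)-\sigma\big|\le 2D/k .$$
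Letting $k\to\infty$ proves the expansion.

Now suppose that $\omega$ has range $q$. Given $\tau$, the variance of $\sum_{i\le k}\omega_{\tau_i}$ is $k+2V_k$. If $T_i>q$ and $T_{i+1}>q$, then $\omega_{\tau_i}$ is uncorrelated with all the other terms. So the variance is at least the number of such $i\le k$. Taking expectations, dividing by $k$ and letting $k\to\infty$ gives $1+2\sigma\ge K(\star)^2>0$. ∎

## 4. A pointwise bound at the critical point

From now on we assume the hypotheses of Theorem 2 and take $\beta\le1$, so that $\kappa\le e^D$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $K$, $D$ and the exponents fixed in Section 6. In particular, **they do not depend on $\beta$**.

Potter's bound [4, Theorem 1.5.6] states that for each $\eta>0$ there is $C_\eta$ such that $L(t)/L(n)\le C_\eta\max(n/t,t/n)^\eta$ for all integers $t,n\ge1$. (Small arguments are covered because $L>0$.) With $\eta=1/6$ and $\alpha\le1/2$, this gives
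$$c\le\frac{K(t)}{K(n)}\le C\Big(\frac nt\Big)^{5/3}\qquad(1\le t\le n). \tag{6}$$

Put
$$v(n)=\frac1{n^2K(n)}=\frac{n^{\alpha-1}}{L(n)} .$$
In both cases of Theorem 2, we have $\sum_nv(n)^2<\infty$.

**Lemma 4.** *We have $u(n)\le Cv(n)$ for all $n\ge1$. Consequently $\sum_{n\ge1}u(n)^2\le C$.*

*Proof.* It suffices to treat those $n$ for which
$$\frac{u(a)}{v(a)}\le\frac{u(n)}{v(n)}\qquad\text{for all }1\le a\le n, \tag{7}$$
because the maximum of $u/v$ over any interval $\{1,\dots,N\}$ is attained at such an $n$. Fix one, and let $U=\sum_{a=0}^nu(a)$.

*Step 1: append a long gap.* Consider the words $w\,t\,w'\in W_{n+1}$ with $\ell(w)\le n$, $t>n$ and $w'\in W_{n-|w|}$. Every $w$ of length at most $n$ can occur, since $|w|\le\ell(w)$. The decomposition is unique, since $t$ is the first letter exceeding $n$. By (B) and (C),
$$\kappa\ge\mu(W_{n+1})\ge\kappa^{-4}\,U\sum_{t>n}K(t).$$
By (6), $\sum_{n<t\le2n}K(t)\ge cnK(n)$. Hence
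$$nK(n)\,U\le C. \tag{8}$$

*Step 2: mark a gap.* The letters of a word of length $n$ add up to $n$. Summing over all words of length $n$ with one marked letter, and using (C), we get
$$n\,u(n)=\sum_{\substack{w,\,t,\,w'\\ \ell(w)+t+\ell(w')=n}}t\,\mu(w\,t\,w')\le\kappa^3\sum_{t=1}^n tK(t)\,B_t,\qquad B_t:=\sum_{\substack{a,b\ge0\\ a+b=n-t}}u(a)u(b).$$
Together with (6), this gives
$$u(n)\le CK(n)\sum_{t=1}^n\Big(\frac nt\Big)^{2/3}B_t. \tag{9}$$

*Step 3: absorb the short gaps.* Clearly $\sum_tB_t\le U^2$.

If $t\le n/2$, then in each term of $B_t$ one of $a,b$ lies in $[n/4,n]$. For $a$ in this interval, (7) and (6) give
$$u(a)\le u(n)\,\frac{n^2K(n)}{a^2K(a)}\le Cu(n).$$
So $B_t\le CUu(n)$ for $t\le n/2$.

Let $\varepsilon\in(0,1/2]$ and split the sum in (9) at $t=\varepsilon n$. Using $\sum_{t\le\varepsilon n}(n/t)^{2/3}\le3\varepsilon^{1/3}n$ and then (8), we obtain
$$u(n)\le CK(n)\Big(\varepsilon^{1/3}nU\,u(n)+\varepsilon^{-2/3}U^2\Big)\le C_1\varepsilon^{1/3}u(n)+C_1\varepsilon^{-2/3}v(n),$$
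where $C_1$ depends only on $K$ and $D$. Choose $\varepsilon$ so that $C_1\varepsilon^{1/3}\le1/2$. Then $u(n)\le2C_1\varepsilon^{-2/3}v(n)$. ∎

*Remark.* At $\beta=0$ we have $u(n)=\mathbf P(n\in\tau)$ for $n\ge1$, and Lemma 4 gives the upper bound in Doney's theorem [6] up to a constant. Step 2 is then the classical identity obtained by differentiating the generating function of a renewal sequence. All terms of that identity are positive, and each involves only two cuts. This is why it survives when exact factorization is replaced by (A).

## 5. The second moment

For $k\ge1$ and a finite set $A\subset W_k$, put
$$Y_A=\sum_{w\in A}K(w)e^{\beta\omega(w)+h_*k},\qquad\text{so that}\quad\mathbb EY_A=\mu(A).$$

**Lemma 5.** *There is $\beta_0\in(0,1]$, depending only on $K$ and $D$, such that $\mathbb EY_A^2\le2\kappa^2$ for all $\beta\le\beta_0$, all $k$ and all $A$.*

*Proof.* For $r\in\mathbb Z$, let $I_r=I_r(w,w')$ be the number of points of $\tau(w)\cap(\tau(w')+r)$. Then $\operatorname{Cov}(\omega(w),\omega(w'))=\sum_r\rho_rI_r$. Put
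$$R=\sum_{r\in\mathbb Z}|\rho_r|\le1+2D,\qquad y=e^{\beta^2R}-1.$$
Gaussian integration, followed by Jensen's inequality with weights $|\rho_r|/R$, gives
$$\mathbb EY_A^2=\sum_{w,w'\in A}\mu(w)\mu(w')\,e^{\beta^2\sum_r\rho_rI_r}\le\sum_{r\in\mathbb Z}\frac{|\rho_r|}R\sum_{w,w'\in W_k}\mu(w)\mu(w')(1+y)^{I_r}.$$

For a finite set $S\subset\mathbb Z$, let $g(S)=\mu\{w\in W_k:S\subset\tau(w)\}$. Expand $(1+y)^{I_r}$ as the sum of $y^{|S|}$ over the subsets $S$ of $\tau(w)\cap(\tau(w')+r)$. The inner sum above becomes
$$\sum_Sy^{|S|}g(S)\,g(S-r)\le\sum_Sy^{|S|}g(S)^2,$$
where the inequality is Cauchy–Schwarz.

We have $g(S)=0$ unless $S$ consists of positive integers, and in that case
$$g(S)\le\kappa^{|S|+1}u_S.$$
For $S=\emptyset$, this is (B). Otherwise cut the word at $\max S$, which costs a factor $\kappa$ by (A). Given the first piece, the second has a prescribed number of letters, so its total mass is at most $\kappa$ by (B). The first pieces have total mass at most $\kappa^{|S|-1}u_S$ by (4).

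Therefore
$$\mathbb EY_A^2\le\kappa^2\sum_{m\ge0}\Big(y\,\kappa^2\sum_{n\ge1}u(n)^2\Big)^m .$$
By Lemma 4, the ratio of this geometric series is at most $C\beta^2$. Choose $\beta_0\le1$ with $C\beta_0^2\le1/2$. ∎

## 6. Proof of Theorem 2

Fix $\beta\le\beta_0$, and let $h=h_*+\Delta$ with $0<\Delta\le1$. By Theorem 1, $h_*=h_c^a(\beta)$.

**Upper bound.** Fix $\gamma'\in(\alpha,1)$. Lemma 4 gives $u(n)\le Cn^{\gamma'-1}$, so $\hat u(f)\le Cf^{-\gamma'}$ for all $f>0$. Lemma 3 now yields
$$F(\beta,h)\le F^a(\beta,h)\le C\Delta^{1/\gamma'}. \tag{10}$$

**Lower bound.** Fix $\gamma\in(0,\alpha)$, so that $M=\sum_tt^\gamma K(t)<\infty$. For $k\ge1$, let
$$N=\big\lceil(2\kappa^6Mk)^{1/\gamma}\big\rceil\le Ck^{1/\gamma},\qquad A=\{w\in W_k:\ell(w)<N\}.$$
Since $\ell(w)^\gamma\le\sum_it_i^\gamma$, Markov's inequality, (C) and (B) give
$$\mu(W_k\setminus A)\le N^{-\gamma}\sum_{i=1}^k\sum_{w\in W_k}t_i^\gamma\,\mu(w)\le N^{-\gamma}k\,\kappa^5M\le\frac1{2\kappa}.$$
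Hence $\mathbb EY_A=\mu(A)\ge1/(2\kappa)$, by (B).

The Paley–Zygmund inequality states that $\mathbb P(Y\ge\frac12\mathbb EY)\ge(\mathbb EY)^2/(4\mathbb EY^2)$ for $Y\ge0$. With Lemma 5, it gives
$$\mathbb P\Big(Y_A\ge\frac1{4\kappa}\Big)\ge\frac1{32\kappa^4}. \tag{11}$$

In $Z_N(h)$, keep only the one-letter word $(N)$ and the words obtained from $w\in A$ by appending the letter $N-\ell(w)$. By (6), $\min_{t\le N}K(t)\ge cN^{-5/3}$. Thus
$$Z_N(h)\ge cN^{-5/3}\,e^{\beta\omega_N+h}\big(1+e^{\Delta k}Y_A\big).$$
The logarithm of the last factor is always nonnegative. On the event in (11), it is at least $\Delta k-\log(4\kappa)$. Since $\mathbb E\omega_N=0$, $h\ge-\frac12-D$ and $N\le Ck^{1/\gamma}$, we get
$$\mathbb E\log Z_N(h)\ge c\,\Delta k-C\log(2k).$$

Fix $\eta>0$ and take $k=\lceil\Delta^{-1-\eta}\rceil$. For all small $\Delta$, the right side is at least $1$. By (3),
$$F(\beta,h_*+\Delta)\ge\frac1N\ge c\,\Delta^{(1+\eta)/\gamma}. \tag{12}$$

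**Conclusion.** We have $0\le F(\beta,h_*)\le F^a(\beta,h_*)=0$. By (12) and monotonicity, $F(\beta,h)>0$ for every $h>h_*$. Hence $h_c(\beta)=h_c^a(\beta)$. Moreover, (10) and (12) give
$$\frac1{\gamma'}\le\liminf_{\Delta\downarrow0}\frac{\log F(\beta,h_*+\Delta)}{\log\Delta}\le\limsup_{\Delta\downarrow0}\frac{\log F(\beta,h_*+\Delta)}{\log\Delta}\le\frac{1+\eta}\gamma .$$
Since $\beta_0$ does not depend on $\gamma$, $\gamma'$ or $\eta$, we may let $\gamma\uparrow\alpha$, $\gamma'\downarrow\alpha$ and $\eta\downarrow0$. ∎

## References

[1] K. S. Alexander, The effect of disorder on polymer depinning transitions, *Comm. Math. Phys.* 279 (2008), 117–146.

[2] Q. Berger, Comments on the influence of disorder for pinning model in correlated Gaussian environment, *ALEA Lat. Am. J. Probab. Math. Stat.* 10 (2013), 953–977; arXiv:1301.5307.

[3] Q. Berger and F. L. Toninelli, Hierarchical pinning model in correlated random environment, arXiv:1110.5781.

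[4] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[5] D. Cheliotis, Y. Chino and J. Poisat, The random pinning model with correlated disorder given by a renewal set, *Ann. H. Lebesgue* 2 (2019), 281–329.

[6] R. A. Doney, One-sided local large deviation and renewal theorems in the case of infinite mean, *Probab. Theory Related Fields* 107 (1997), 451–465.

[7] G. Giacomin, *Random Polymer Models*, Imperial College Press, 2007.

[8] G. Giacomin, A. Legrand and M. Zamparo, The localized phase of pinning models with correlated Gaussian disorder, arXiv:2604.01137.

[9] H. Lacoin, The martingale approach to disorder irrelevance for pinning models, *Electron. Commun. Probab.* 15 (2010), 418–427.

[10] J. Poisat, On quenched and annealed critical curves of random pinning model with finite range correlations, *Ann. Inst. Henri Poincaré Probab. Stat.* 49 (2013), 456–482; arXiv:0903.3704.

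[11] J. Poisat, Ruelle–Perron–Frobenius operator approach to the annealed pinning model with Gaussian long-range correlated disorder, *Markov Process. Related Fields* 19 (2013), 577–606; arXiv:1211.4816.

[12] J. Song, M. Wang and R. Wei, Scaling limit for the pinning model in correlated Gaussian environment beyond the $L^2$-regime, arXiv:2609.03607.

[13] F. L. Toninelli, A replica-coupling approach to disordered pinning models, *Comm. Math. Phys.* 280 (2008), 389–401.
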